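# Sharp Lower Bounds for Mixed Buchsbaum–Rim Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiman and Thorup proved that the mixed Buchsbaum–Rim multiplicities of two subschemes are positive in a certain range. We bound each of these multiplicities from below, over an arbitrary Noetherian local ring, in terms of the degrees of the defining forms and the codimensions of the two subschemes and of their intersection. The bound is attained by linear subspaces, it vanishes only when the multiplicity does, and its analog for three subschemes is false. When one degree is 1, or the supports are nested, we refine it to a bound that is attained over bases of every dimension. The proof makes a subvariety linear on a finite cover; in mixed characteristic, it does so up to an arbitrarily small error.

## 1. Introduction

Buchsbaum and Rim [2] extended Samuel's multiplicity from ideals to modules. Kleiman and Thorup [11] developed the mixed version by means of twisted Segre classes, and proved a positivity theorem [11, (7.7)], which gives a range of indices where the mixed multiplicities are nonzero. Here we find the least value that each of these multiplicities can take.

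Let $(A,\mathfrak m)$ be a Noetherian local ring, $G$ a graded $A$-algebra generated by finitely many linear forms, and $X:=\operatorname{Proj}G$. Let $M$ be a finitely generated graded module whose sheaf has support $\Sigma$ of dimension $r\ge0$. For $l=1,2$, let $H_l\subseteq G_{d_l}$ be a submodule and $Z_l\subseteq X$ its zero scheme. Assume that $Z_l\cap\Sigma$ lies in the closed fiber. By [11, (8.4)], the length of $M_{d_1p+d_2q+n}/H_1^pH_2^qM_n$ is eventually a polynomial of degree at most $r$. Its part of degree $r$ is written
$$\sum_{i+j+k=r}e^{i,j,k}\,p^iq^jn^k/i!\,j!\,k!,$$
and the $e^{i,j,k}$ are the *mixed Buchsbaum–Rim multiplicities*.

Given a closed set $T\subseteq X$, let $t(T)$ be the least value of $r-\dim W$ as $W$ runs through the irreducible closed subsets of $T\cap\Sigma$ satisfying the chain condition
$$\dim W+\operatorname{cod}(W,\Sigma)=r.$$
Set $t(T):=r+1$ if there is no such $W$. When $A$ is universally catenary and $\Sigma$ is equidimensional, $t(T)$ is just the codimension. Set
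$$t_1:=t(Z_1),\quad t_2:=t(Z_2),\quad t_0:=t(Z_1\cap Z_2),\quad c:=t(\text{closed fiber}).$$
Put $\beta_c(u):=\binom{u+c}{c}$ for $u\ge0$, and $\beta_c(u):=0$ for $u<0$. Finally, with $0^0:=1$, put
$$u(a,b):=\max(a-t_1,\ b-t_2,\ a+b-t_0),$$
$$L_c^{i,j}:=\sum_{a=0}^i\sum_{b=0}^j\binom ia\binom jb(d_1-1)^{i-a}(d_2-1)^{j-b}\,\beta_c\bigl(u(a,b)\bigr).$$

The main theorem (5.3) asserts that, for all $d_1,d_2\ge1$,
$$e^{i,j,k}\ \ge\ L_0^{i,j},$$
and that the two sides vanish together. It also gives the stronger bound $e^{i,j,k}\ge L_c^{i,j}$ if $\min(d_1,d_2)=1$ or $t_0=\max(t_1,t_2)$. These cases include submodules of a free module, nested supports, and the pure multiplicities. By (5.4), linear subspaces attain both bounds. Theorem (5.6) treats the case $d_2=0$.

For example, take a single subscheme of codimension $t$ defined by quadrics. Its multiplicity is then at least $\binom rt+\binom r{t+1}+\dots+\binom rr$. If $c=1$, it is at least $\binom rt+2\binom r{t+1}+3\binom r{t+2}+\cdots$.

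It is natural to try degenerating the $Z_l$ to linear spaces, but the multiplicities can go up in the limit. Instead, we join the ambient variety with a subvariety $W$. The result is a finite cover on which a copy of $W$ is cut out by linear forms and $\mathfrak m$. Reduction to the diagonal of a join is classical, and underlies the Stückrad–Vogel theory [5]. What matters here is that the cover and the copy of $W$ have the same degree. In mixed characteristic the join need not exist, because $W$ need not lift to $A$. So we lift a hypersurface model of $W$, after taking Frobenius roots to make its conductor small. This step was suggested by Scholze's approximation lemma [14], but uses no perfectoid theory.

Section 2 sets up the intersection numbers. Section 3 proves two estimates by means of Hilbert functions. Section 4 constructs the covers, and Section 5 proves the bounds and compares them with earlier work.

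## 2. Pairs and brackets

**(2.1) Setup.** In Sections 2 to 4, assume that $A$ is complete, with algebraically closed residue field $K$. A *variety* is an integral projective $A$-scheme; it may lie in its closed fiber. Since $A$ is excellent, normalizations are finite, and every subvariety of a variety satisfies the chain condition. An *alteration* is a generically finite surjection of varieties.

We use the intersection theory of Cartier divisors [6, Ch. 2], which is valid in this generality by [15]. The symbol $\int$ denotes the degree of a zero-cycle on the closed fiber. Since $K$ is infinite, a module of sections generating an invertible sheaf contains a section that is nonzero at any finitely many given points. We call such sections *general*.

A *pair* on a variety $V$ is a couple $(\ell,D)$, where $\ell\in\operatorname{Pic}(V)\otimes\mathbf Q$ and $D$ is a $\mathbf Q$-Cartier divisor supported in the closed fiber. We write $\ell$ for the pair $(\ell,0)$. We write $D\le D'$ if a positive multiple of $D'-D$ is an effective Cartier divisor. The pair is *nef* if $D\ge0$ and both $\ell$ and $\ell-D$ are nef on the closed fiber.

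**(2.2)** (*The bracket*). Let $n:=\dim V$, and let $\alpha_i=(\ell_i,D_i)$ be $n$ pairs. Every monomial in the expansion of $\prod\ell_i-\prod(\ell_i-D_i)$ involves some $D_i$. Applying this expansion to $[V]$ thus gives a class on the closed fiber. Denote its degree by $[\alpha_1,\dots,\alpha_n]$. Exponents inside a bracket indicate repeated entries.

The bracket is symmetric and multilinear, and telescoping gives
$$[\alpha_1,\dots,\alpha_n]=\sum_i\int\ell_1\cdots\ell_{i-1}(\ell_{i+1}-D_{i+1})\cdots(\ell_n-D_n)[D_i].\tag{2.2.1}$$
Products of nef classes are nonnegative on effective cycles [10]. So we have the following rules.

(a) (*Monotonicity*). A bracket of nef pairs is nonnegative, and it does not decrease when one $D_i$ is increased. Indeed, $D_1$ occurs only in the first term of (2.2.1).

(b) (*Cutting*). If $V'$ is an effective divisor of class $\ell_n-D_n$ containing no component of any $D_i$, then
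$$[\alpha_1,\dots,\alpha_n]=[\alpha_1,\dots,\alpha_{n-1}]_{V'}+\int\ell_1\cdots\ell_{n-1}[D_n].$$
The bracket on $V'$ is the sum over its components, counted with multiplicity.

(c) (*Pullback*). Pulling back along an alteration multiplies the bracket by the degree.

When $V$ is an alteration of a fixed variety $S$, we write $\langle\cdots\rangle$ for the bracket divided by $\deg(V/S)$. By (c), this number is unchanged by further pullback.

## 3. Two estimates

The first estimate lowers the degree of a pair. It allows a different comparison pair in each term, and this freedom will let us use $Z_1$, $Z_2$ and $Z_1\cap Z_2$ simultaneously.

**(3.1) Lemma** (Lowering the degree). *Let $V$ be a variety of dimension $n+s$, and $d\ge1$ an integer. Let $\alpha=(d\ell,D)$, and $\nu_a=(\ell,E_a)$ for $0\le a\le n$, and $\omega_1,\dots,\omega_s$ be nef pairs. If $E_a\le D$ for all $a$, then*
$$[\alpha^n,\omega_1,\dots,\omega_s]\ge\sum_a\binom na(d-1)^{n-a}[\nu_a^a,\ell^{n-a},\omega_1,\dots,\omega_s].$$

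**Proof.** By continuity, we may add a small ample class to $\ell$ and to each $\omega_i$. Then multiply all the pairs by a suitable integer. Thus we may assume that everything is integral, that each $D-E_a$ is effective, and that, for each of our pairs $(\ell',D')$, both $\ell'$ and $\ell'-D'$ are very ample.

Suppose $s\ge1$. Apply (2.2)(b) to the entry $\omega_s$ on both sides, with one general $V'$. The integral terms agree because $\sum\binom na(d-1)^{n-a}=d^n$. So induction reduces us to the case $s=0$, where we may assume $n\ge1$.

Embed $V$ in a projective space by $\ell$. For a closed subscheme $Y$ supported in the closed fiber, let $\phi(Y,m)$ be the length of the image in $H^0(\mathcal O_Y(m))$ of the forms of degree $m$. Choose linear forms $x_1,\dots,x_n$ that form a regular sequence on $\mathcal O_D$ and on each $\mathcal O_{E_a}$. They then do so on $\mathcal O_{pD}$ and $\mathcal O_{pE_a}$ for all $p\ge1$. Let $\Lambda_j$ be the zero scheme of the first $j$ forms, and set $\phi_j(m):=\phi(pD\cap\Lambda_j,m)$.

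Multiplication by $x_{j+1}$ is injective on $\mathcal O_{pD\cap\Lambda_j}$, and its image restricts to zero on $\Lambda_{j+1}$. Hence, as in Castelnuovo's classical argument,
$$\phi_j(m)\ge\phi_j(m-1)+\phi_{j+1}(m).$$
In particular, each $\phi_j$ is nondecreasing. So $\phi_j(m)\ge\phi_j(m-1)+\phi_{j+1}(m-1)$. Iterating, and using $E_a\le D$, we obtain
$$\phi(pD,dp)\ge\sum_{a=1}^n\binom{(d-1)p}{n-a}\,\phi(pE_a\cap\Lambda_{n-a},\,p).\tag{3.1.1}$$

Fix $a$, and write $E$ and $\Lambda$ for $E_a$ and $\Lambda_{n-a}$. Since the sequence is regular on $\mathcal O_{pE}$, the ideal of $pE\cap\Lambda$ in $V\cap\Lambda$ is $\mathcal O_{V\cap\Lambda}(-pE)$. Both $\ell$ and $\ell-E$ are ample. So, for $p\gg0$, Serre vanishing yields
$$\phi(pE\cap\Lambda,p)=\chi\bigl(\mathcal O_{pE\cap\Lambda}(p\ell)\bigr)=\sum_{v=0}^{p-1}\chi\bigl(\mathcal O_{E\cap\Lambda}(p\ell-vE)\bigr).$$
The summand is a polynomial in $p,v$ with leading form $\int\ell^{n-a}(p\ell-vE)^{a-1}[E]/(a-1)!$. Hence, by (2.2.1), the sum is
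$$[\nu_a^a,\ell^{n-a}]\,p^a/a!+O(p^{a-1}).$$
Likewise, $\phi(pD,dp)=[\alpha^n]\,p^n/n!+O(p^{n-1})$. Now compare the coefficients of $p^n$ in (3.1.1). ∎

**(3.2) Lemma.** *Let $V$ be a variety of dimension $n$, and $h$ the class of an ample invertible sheaf. Let $\mathfrak b$ be a nonzero ideal whose zero locus lies in the closed fiber, and assume that $\mathfrak b(dh)$ is globally generated, where $d\ge1$. Let $E$ be the exceptional divisor of the blowup of $\mathfrak b$, and set $\nu:=(dh,E)$.*

*Fix $t\ge1$ and $c\ge0$. Call a component $\Delta$ of the zero locus* admissible *if it has codimension $t$ and lies on no component of the closed fiber of codimension less than $c$. Set $\mu:=\sum e_\Delta\deg\Delta$, where $\Delta$ is admissible and $e_\Delta$ is the multiplicity of $\mathfrak b$ in $\mathcal O_{V,\Delta}$. Then*
$$[\nu^a,h^{n-a}]\ge\beta_c(a-t)\,d^{a-t}\mu\qquad\text{for }t\le a\le n.$$

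**Proof.** Suppose $c=0$. By (2.2)(a) and (2.2.1), the bracket is at least
$$d^{a-t}\int h^{n-t}(dh-E)^{t-1}[E].$$
The components of $E$ mapping onto $\Delta$ contribute $e_\Delta\deg\Delta$ to the integral; see [6, §4.3] or [11, (7.1)]. The other components contribute nonnegatively. So the assertion holds.

Assume $c\ge1$ and $\mu>0$; then $t\ge c$. The inequality is homogeneous under replacing $h$ by a multiple and $\mathfrak b$ by a power. So we may assume that $h$ embeds $V$ with homogeneous coordinate ring $C$, and that $\mathfrak b$ arises from an ideal $I$ generated by forms of degree $d$. We proceed by induction on $n$.

*Suppose $a<n$.* Cut by a general linear form $x$. By (2.2)(b), the bracket is the sum of the corresponding brackets on the components of the section. If $\Delta$ is admissible, then so is each component $\Delta_1$ of its section, on each component through $\Delta_1$ of the section of $V$. Moreover,
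$$\operatorname{length}\mathcal O_{V,\Delta_1}/(x,\mathfrak b^p)\ge\operatorname{length}(\mathcal O_{\Delta,\Delta_1}/x)\cdot\operatorname{length}(\mathcal O_{V,\Delta}/\mathfrak b^p),$$
since the right side is the multiplicity of $x$ on $\mathcal O_{V,\Delta_1}/\mathfrak b^p$. So the total $\mu$ does not decrease, and induction applies.

*Suppose $a=n$ and $t>c$.* Take a general $y\in I_d$, viewed as a section of $dh-E$, with zero divisor $V'$. By (2.2)(b), $[\nu^n]\ge[\nu^{n-1}]_{V'}$. Let $\Delta$ be admissible. Since $t\ge2$, the image of $V'$ is the divisor of $y$ near the generic point of $\Delta$. The multiplicity of $\mathfrak b$ in $\mathcal O_{V,\Delta}/y$ is at least $e_\Delta$.

A component of the closed fiber through $\Delta$ with codimension $c$ is strictly larger than $\Delta$. So it is not in the zero locus of $\mathfrak b$, and $y$ does not vanish on it. Thus $\Delta$ remains admissible, with $t-1$ in place of $t$, and induction applies again.

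*Suppose $a=n$ and $t=c$.* Set $w:=n-c$. Choose linear forms $x_0,\dots,x_w$ with no common zero on any admissible $\Delta$. Set $T:=A[x_0,\dots,x_w]$ and $T':=T_{\mathfrak mT}$. Each admissible $\Delta$ is now a component of the closed fiber. So its prime $\mathfrak p\subset C$ is an isolated point of the fiber over $\mathfrak mT$, with residue degree $\deg\Delta$.

Hence, for some $m$, the forms in $C_m$ generate the $T'$-module $\prod C_{\mathfrak p}/\mathfrak mC_{\mathfrak p}$. By Nakayama's lemma, they generate $\prod C_{\mathfrak p}/I^pC_{\mathfrak p}$ for every $p$. The latter has length $\mu p^c/c!+O(p^{c-1})$ over $T'$.

Let $Q$ be the $T$-submodule of $C/I^p$ generated by $C_m$. Each factor $\mathfrak m^vQ/\mathfrak m^{v+1}Q$ is generated in degree $m$ over $K[x_0,\dots,x_w]$. So it contains a free module of the same rank generated in degree $m$. These ranks add up to the length of $Q\otimes T'$. Therefore, for fixed $n_0\gg0$,
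$$\operatorname{length}(C/I^p)_{dp+n_0}\ge\binom{dp+n_0-m+w}{w}\bigl(\mu p^c/c!+O(p^{c-1})\bigr).$$
The left side is $[\nu^n]p^n/n!+O(p^{n-1})$ by [11, (8.2) and (4.5.3)]. Hence $[\nu^n]\ge\binom nc d^w\mu$, as required. ∎

## 4. Linearization

**(4.1) Setup.** Assume that $G$ is a domain containing $A$. Set $S:=\operatorname{Proj}G$, let $r$ be its dimension, and let $h$ be the class of $\mathcal O_S(1)$. Let $c\ge0$ be at most the codimension of the closed fiber. Let $W$ be a subvariety of that fiber, with dimension $w$, degree $\delta$, and codimension $t\ge1$ in $S$.

Fix a normal variety $B$ with a birational map $B\to S$ such that the preimage $D_W$ of $W$ is a Cartier divisor. If $A\ne K$, require the closed fiber $Y$ of $B$ to be a Cartier divisor too. If $A=K$, set $Y:=0$.

**(4.2) Lemma.** *Let $P$ be a component of $Y$. There is a constant $C$ such that $\operatorname{ord}_Pf\le C\deg f$ for every form $f\in G$ that does not vanish on $W$.*

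**Proof.** Set $\mathfrak M:=\mathfrak m+G_+$. The completion of $G_{\mathfrak M}$ is $\prod G_n$, a domain. The rule
$$v\Bigl(\sum f_n\Bigr):=\min_n(\operatorname{ord}_Pf_n+n)$$
defines a divisorial valuation centered at $\mathfrak M$.

Izumi's theorem, in the form due to Rees [13] (see also [9]), says that any two divisorial valuations centered at the maximal ideal of an analytically irreducible excellent local domain are bounded by constant multiples of each other. Comparing $v$ with the Rees valuations of $\mathfrak M$, we get
$$v(f)\le C\lim_{p\to\infty}\operatorname{ord}_{\mathfrak M}(f^p)/p.$$
Since $f^p\notin\mathfrak mG$, the limit is $\deg f$. ∎

**(4.3)** (*Joins*). Let $R$ be the homogeneous coordinate ring of $W$. Choose general generators $x_0,\dots,x_N$ of $G_1$ with $N>w$, and denote their images in $R$ by $\bar x_j$. Then $R$ is finite of rank $\delta$ over $R_0:=K[\bar x_0,\dots,\bar x_w]$, and it has the same fraction field as $R_1:=R_0[\bar x_{w+1}]$.

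We'll construct a finite $G$-algebra $G^\natural$ graded by $\frac1q\mathbf Z$, a subvariety $\Delta$ of $S^\natural:=\operatorname{Proj}G^\natural$ mapping onto $W$, a form $g$ of degree $\kappa/q$, and forms $\theta_0,\dots,\theta_N$ of degree $1+\kappa/q$. They will have these properties:

(i) Over a neighborhood of the generic point of $W$, the map $S^\natural\to S$ is flat of degree $\deg\Delta:=\int h^w[\Delta]$.

(ii) The forms $y_j:=gx_j-\theta_j$ vanish on $\Delta$, but $g$ does not.

(iii) If a form $F$ with coefficients in $A$ vanishes on $W$, then $F(\theta)\in\mathfrak mG^\natural$.

*Suppose $A$ contains a field.* Then $A$ contains a copy of $K$. Set
$$G^\natural:=G\otimes_{R_0}R,\quad q:=1,\quad\kappa:=0,\quad g:=1,\quad\theta_j:=1\otimes\bar x_j,\quad z_0:=x_0.$$
Let $\Delta\cong W$ be defined by the natural surjection $G^\natural\to R$. Then (i) holds by generic flatness, and (ii) and (iii) are clear.

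*Suppose $A$ contains no field.* Fix a nonzero form $g_0\in R_0$ with $g_0R\subseteq R_1$, and let $\kappa$ be its degree. Let $q$ be any power of the characteristic of $K$. Then
$$R_1^{1/q}=K[z_0,\dots,z_{w+1}]/(\bar f),$$
where $z_j$ maps to $\bar x_j^{1/q}$ and the form $\bar f$ is monic of degree $\delta$ in $z_{w+1}$. Lift $\bar f$ to such a form $f$ over $A$. Give the $z_j$ degree $1/q$, and set
$$G^\natural:=G[z_0,\dots,z_{w+1}]/(z_0^q-x_0,\dots,z_w^q-x_w,\ f).$$
The part of $G^\natural$ in integral degrees is free over $G$ of rank $q^w\delta$.

Let $\Delta$ be defined by the kernel of the natural map $G^\natural\to R^{1/q}$. Its function field is $K(W)^{1/q}$, which has degree $q^w$ over $K(W)$. So (i) holds.

Since $g_0\bar x_j^q\in R_1$, the elements $g_0^{1/q}\bar x_j$ lie in $R_1^{1/q}$. Lift them to forms $\theta_j\in A[z]$, and lift $g_0^{1/q}$ to a form $g\in A[z_0,\dots,z_w]$. Then (ii) is clear. For (iii), the image of $F(\theta)$ in $A[z]/(f,\mathfrak m)=R_1^{1/q}$ is a power of $g_0^{1/q}$ times $F(\bar x)$, so is zero.

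**(4.4) Proposition.** *For each rational $\varepsilon>0$, there are an alteration $\pi\colon B'\to B$ and nef pairs $\nu=((1+\varepsilon)h,E)$ and $(\varepsilon h,\Gamma)$ on $B'$ such that*

(a) $E\le D_W+\Gamma$;

(b) $\langle\nu^a,h^{r-a}\rangle\ge\beta_c(a-t)$ *for* $0\le a\le r$;

(c) $\Gamma\le Y$ *and* $\pi_*[\Gamma]\le\varepsilon(\deg\pi)[Y]$.

**Proof.** Let $S'$ be a reduced component of $S^\natural$ containing $\Delta$. By (i), it dominates $S$, with degree at most $\deg\Delta$. Fix $m\ge1$ such that forms of degree $m$ generate the ideal sheaf of $W$. For any such form $F$, property (iii) gives
$$g^mF(x)=F(\theta+y)\in(\mathfrak m,y_0,\dots,y_N)G^\natural.\tag{4.4.1}$$

On $S'$, form the ideal sheaves
$$\mathfrak b:=(\mathfrak m^q,y_0^q,\dots,y_N^q)\quad\text{and}\quad\mathfrak c:=(\mathfrak m^q,g^{mq}).$$
They are nonzero by (ii) and (4.4.1). Choose a normal variety $B'$, birational over $S'$ and dominating $B$, on which they define Cartier divisors $qE$ and $q\Gamma$. The classes $(q+\kappa)h-qE$ and $m\kappa h-q\Gamma$ are globally generated. So the two pairs are nef if $m\kappa/q\le\varepsilon$. This is automatic in the first case of (4.3), and holds for large $q$ in the second.

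Each prime divisor of $B'$ assigns an order $v\ge0$ to the forms of $G^\natural$, by way of their $q$th powers. Then
$$v(E)=\min_j(v(\mathfrak m),v(y_j))\quad\text{and}\quad v(\Gamma)=\min(v(\mathfrak m),mv(g)).$$
By (4.4.1), $v(E)\le v(D_W)+mv(g)$. Hence (a) holds. Also, $\Gamma\le Y$.

At the generic point of $\Delta$, neither $g$ nor $z_0$ vanishes. Let $\mathfrak a\subset\mathcal O_{S',\Delta}$ be generated by $\mathfrak m$ and the $y_j/z_0^{q+\kappa}$. It is a proper ideal by (ii), and it contains the ideal of $W$ by (4.4.1). So it is primary to the maximal ideal. Since $\mathfrak b$ is a reduction of $\mathfrak a^q$ there, its multiplicity is at least $q^t$. Thus (3.2), with $d:=q+\kappa$, yields
$$q^a[\nu^a,h^{r-a}]\ge\beta_c(a-t)\,q^{a-t}q^t\deg\Delta\qquad\text{for }a\ge t.$$
As $\deg\Delta\ge\deg\pi$, assertion (b) follows.

It remains to bound $\pi_*[\Gamma]$. In the first case of (4.3), $\Gamma=0$. In the second, let $N_q\in G$ be the norm of $g^q$ from the part of $G^\natural$ in integral degrees. It has degree $\kappa q^w\delta$. Since $g^q\equiv g_0(x)$ modulo $\mathfrak m$, it restricts on $W$ to a power of $g_0$, so does not vanish there.

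Now $q\Gamma\le m\operatorname{div}(g^q)$, and $S'$ is a component of the finite flat cover $S^\natural$. Hence $q\,\pi_*[\Gamma]\le m\operatorname{div}(N_q)$ on $B$. By (4.2), each coefficient of $\pi_*[\Gamma]$ is therefore at most $Cm\kappa\delta q^{w-1}$, with $C$ independent of $q$.

On the other hand, the formula for multiplicities in a finite extension gives
$$\deg\pi\cdot e(\mathcal O_{S,W})\ge[K(\Delta):K(W)]=q^w.$$
So (c) holds for $q\gg0$. ∎

## 5. Lower bounds

**(5.1)** (*Reductions*). Return to the setup of Section 1. There is a flat local extension $A\to A'$ such that $A'$ is complete, $\mathfrak mA'$ is its maximal ideal, and its residue field is algebraically closed [7, $0_{\mathrm{III}}$, 10.3.1]. It preserves lengths, so also the $e^{i,j,k}$.

Let $W'$ be an irreducible closed subset of the closed fiber of $\Sigma':=\Sigma\otimes A'$, and $W$ the closure of its image. The dimension formula for flat maps gives
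$$\dim W'+\operatorname{cod}(W',\Sigma')=\dim W+\operatorname{cod}(W,\Sigma).$$
Moreover, $\dim W'\le\dim W$, with equality when $W'$ is a component of the preimage of $W$. So $r$, $c$ and the $t_l$ are preserved too. Thus we may assume $A$ is as in (2.1). The chain condition then says that $W$ lies on an $r$-dimensional component of $\Sigma$.

By [11, (8.4)], $e^{i,j,k}$ is a combination, with positive integer coefficients, of the multiplicities $e^{i,j,k}(S)$ of these components $S$. In treating one $S$, we may replace $G$ and $A$ by quotients so as to be in the setup of (4.1).

If $S$ lies in $Z_1$ or $Z_2$, then the definition gives
$$e^{i,j,k}(S)=d_1^id_2^j\deg S.\tag{5.1.1}$$
Otherwise, take $B\to S$ so that the preimages $D_l$ of the $Z_l$ are Cartier divisors. The pairs $\alpha_l:=(d_lh,D_l)$ are nef, and the blowup formula [11, (5.4.4)] reads
$$e^{i,j,k}(S)=\langle\alpha_1^i,\alpha_2^j,h^k\rangle.\tag{5.1.2}$$

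**(5.2) Proposition.** *Let $S$ and $c$ be as in (4.1), and assume $d_1,d_2\ge1$. Let $W_0$, $W_1$, $W_2$ be subvarieties of $S$ lying in $Z_1\cap Z_2$, $Z_1$, $Z_2$ respectively. Allow $W_l$ to be empty, with codimension $r+1$. Form $L_c^{i,j}$ using their codimensions as $t_0,t_1,t_2$. If $c=0$, or $d_1=1$, or $W_1$ is empty, then $e^{i,j,k}(S)\ge L_c^{i,j}$.*

**Proof.** If $S$ lies in some $Z_l$, then $c=0$, and (5.1.1) suffices because $L_0^{i,j}\le d_1^id_2^j$. Assume it does not.

Fix one $B$ that serves for the $Z_l$ and all the $W_l$. Given $\varepsilon$, apply (4.4) to each $W_l$, and pull the resulting divisors $E_l,\Gamma_l$ back to a common alteration. If $W_l$ is empty, take both to be zero. Set
$$h_*:=(1+3\varepsilon)h,\qquad\gamma:=(3\varepsilon h,\ \Gamma_0+\Gamma_1+\Gamma_2),$$
$$\nu_l:=(h_*,E_l)\quad(l=0,1,2),\qquad\tilde\alpha_l:=\alpha_l+d_l\gamma\quad(l=1,2).$$
All these pairs are nef. The pair $\tilde\alpha_l$ has class $d_lh_*$, and by (4.4)(a) its divisor dominates both $E_l$ and $E_0$.

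First we show that
$$\langle\tilde\alpha_1^i,\tilde\alpha_2^j,h_*^k\rangle=e^{i,j,k}(S)+O(\varepsilon).\tag{5.2.1}$$
Expand the left side, and consider a term involving $\gamma$. It is nonnegative. By (4.4)(c), it does not decrease when all copies of $\gamma$ but one are replaced by the nef pair $(3\varepsilon h,3Y)$. The other entries then come from $B$. So (2.2.1), the projection formula and (4.4)(c) let us replace the last copy by $3\varepsilon(h,Y)$. The result is a polynomial in $\varepsilon$, computed on $B$ and divisible by $\varepsilon$. Thus (5.2.1) holds.

Next apply (3.1) to $\tilde\alpha_1^i$, and then, in each term, to $\tilde\alpha_2^j$. We find that the left side of (5.2.1) is at least
$$\sum_{a,b}\binom ia\binom jb(d_1-1)^{i-a}(d_2-1)^{j-b}\langle\sigma_a^a,\tau_{a,b}^b,h_*^{r-a-b}\rangle.\tag{5.2.2}$$
Here each $\sigma_a$ may be $\nu_0$ or $\nu_1$, or $\tilde\alpha_1$ itself if $d_1=1$. Each $\tau_{a,b}$ may be $\nu_0$ or $\nu_2$.

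By monotonicity and (4.4)(b), a bracket in (5.2.2) is at least $\beta_c(n-t_l)$ if $n$ of its entries have divisors dominating $E_l$. We now make the choices so that it is at least $\beta_c(u(a,b))$. Only the terms with $u(a,b)\ge0$ need attention.

Suppose $c=0$. Take $\sigma_a:=\nu_1$ if $a\ge t_1$, take $\tau_{a,b}:=\nu_2$ if $b\ge t_2$, and take $\nu_0$ in all other cases. Then some $\nu_l$ occurs at least $t_l$ times, so the bracket is at least 1.

Suppose $c\ge1$. Take $\sigma_a:=\tilde\alpha_1$ if $d_1=1$, and $\sigma_a:=\nu_0$ if not. Take $\tau_{a,b}:=\nu_2$ if $u(a,b)=b-t_2$, and $\tau_{a,b}:=\nu_0$ if not.

- If $u(a,b)=b-t_2$, then $b$ entries dominate $E_2$.
- Failing that, if $u(a,b)=a+b-t_0$, then $a+b$ entries dominate $E_0$.
- Otherwise $u(a,b)=a-t_1\ge0$. Then $W_1$ is nonempty, so $d_1=1$, and $a$ entries dominate $E_1$.

Thus (5.2.2) is at least $L_c^{i,j}$. Let $\varepsilon\to0$. ∎

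**(5.3) Theorem** (Sharp positivity). *In the setup of Section 1, assume $d_1,d_2\ge1$, and let $i+j+k=r$.*

(1) *We have $e^{i,j,k}\ge L_0^{i,j}$.*

(2) *Each side of (1) vanishes if and only if $i<t_1$ and $j<t_2$ and $i+j<t_0$.*

(3) *If $\min(d_1,d_2)=1$ or $t_0=\max(t_1,t_2)$, then $e^{i,j,k}\ge L_c^{i,j}$.*

**Proof.** Make the reductions of (5.1), and choose $W_l$ realizing $t_l$. For (3), we may assume by symmetry that $d_1=1$ or $t_0=t_1$. In the latter case, replace $W_1$ by the empty set; this does not change $u(a,b)$.

Apply (5.2) to each $r$-dimensional component $S$, keeping those $W_l$ that lie on $S$ and replacing the others by the empty set. For (1), use 0 in place of $c$. Whenever $u(a,b)\ge0$, the maximum defining it is attained by some $W_l$, which lies on some $S$. Summing over $S$ therefore gives (1) and (3).

The sum $L_0^{i,j}$ vanishes exactly when $u(i,j)<0$, which is the condition in (2). Assume this condition. Then no $S$ lies in $Z_1\cup Z_2$. So (5.1.2) is a combination of the numbers $\int h^{r-a-b}D_1^aD_2^b[B]$ with $a\le i$, $b\le j$ and $a+b>0$. The direct image of $D_1^aD_2^b[B]$ is a class of dimension $r-a-b$. It is supported in $Z_1$ if $b=0$, in $Z_2$ if $a=0$, and in $Z_1\cap Z_2$ otherwise. In each case that set meets $S$ in smaller dimension, so the class vanishes. Thus (2) holds. ∎

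**(5.4) Proposition** (Sharpness). *Let*
$$0\le c\le t_1,t_2\le t_0\le\min(t_1+t_2-c,\ r+1).$$
*Take $A:=K[[v_1,\dots,v_c]]$ with $K$ algebraically closed, $X:=\mathbf P^{r-c}_A$, and $M:=G$. Take spaces $N_1,N_2$ of linear forms over $K$ with $\dim N_l=t_l-c$ and $\dim(N_1+N_2)=t_0-c$. Let $H_l$ be the part of degree $d_l\ge1$ of the ideal $(\mathfrak m,N_l)$. Then $e^{i,j,k}=L_c^{i,j}$ for all $i,j,k$.*

**Proof.** If $t_1$ or $t_2$ is 0, use (5.1.1). Otherwise set $\nu_l:=(h,D_l)$. Since $\alpha_l=\nu_l+(d_l-1)h$, it suffices to prove
$$[\nu_1^a,\nu_2^b,h^{r-a-b}]=\beta_c(u(a,b)).$$
We use induction on $a+b$. When $a+b=0$, both sides vanish.

Suppose $b\ge1$ and $N_2\ne0$. Apply (2.2)(b) with a general linear form in $(\mathfrak m,N_2)$. If $t_2=1$, then $c=0$, the divisor $V'$ is empty, and both sides are 1. If $t_2\ge2$, then the integral term vanishes, and $V'$ is the proper transform of a hyperplane. (If $r=c$, the hyperplane is empty and both sides are 0.) On the hyperplane we have a configuration of the same kind, with invariants
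$$t_1'=\min(t_1,t_0-1),\qquad t_2'=t_2-1,\qquad t_0'=t_0-1.$$
They give $u'(a,b-1)=u(a,b)$, so induction applies. The case $a\ge1$ and $N_1\neq0$ is symmetric.

In the remaining case, every $\nu_l$ that occurs is $(h,Y)$, where $Y=\mathbf P^{c-1}\times\mathbf P^{r-c}$ is the exceptional divisor of the blowup of the closed fiber. The bracket is then $\binom{a+b}{c}$, and $u(a,b)=a+b-c$. ∎

Lowering $t_0$ to $t_1+t_2$ does not change $L_0^{i,j}$. Hence, whenever $t_1,t_2\le t_0\le r+1$, the number $L_0^{i,j}$ is exactly the minimum of $e^{i,j,k}$ over all setups with the given $r,d_1,d_2$ and with codimensions at most $t_0,t_1,t_2$. We do not know whether the refined bound (5.3)(3) holds without its hypothesis.

**(5.5) Example.** The analog of (5.3)(1) for three subschemes is false. In $\mathbf P^3_K$, take the ideals
$$(x_0,x_2x_3),\qquad(x_0,x_1x_3),\qquad(x_0,x_1x_2),$$
and take all three degrees to be 2. Each ideal defines two sides of one triangle, so any two of the subschemes meet in codimension 2. The analog of $L_0$ for $[\alpha_1,\alpha_2,\alpha_3]$ would count the vectors in $\{0,1\}^3$ with sum at least 2, and so would be 4.

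However, three general quadrics, one from each ideal, have only the three vertices in common on the plane $x_0=0$, and they are transversal there. So their intersection is finite, and five of its eight points lie off the triangle. Hence $[\alpha_1,\alpha_2,\alpha_3]=8-5=3$.

**(5.6) Theorem** (Degree zero). *In the setup of Section 1, assume $d_1\ge1$, $d_2=0$ and $H_2\subseteq\mathfrak m$, so that $t_2=c$ and $t_0=t_1$. Assume $\Sigma$ is irreducible, and let $\rho$ be the dimension of its image in $\operatorname{Spec}A$.*

(1) *If $j<c$, then*
$$e^{i,j,k}\ge\sum_a\binom ia(d_1-1)^{i-a}\beta_{c-j}(a+j-t_1),$$
*and the two sides vanish together.*

(2) *If $c\le j\le\rho$, then $e^{i,j,k}\ge d_1^i$.*

(3) *If $j>\rho$, then $e^{i,j,k}=0$.*

**Proof.** Make the reductions of (5.1). By flatness, all the new components have generic fibers of the same dimension over their images. So those of dimension $r$ have images of dimension $\rho$. Let $S$ be one of them. If $\rho=0$, use (5.1.1). Otherwise the support of $D_2$ is the closed fiber of $B$.

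For (1), choose $S$ through a $W$ realizing $t_1$. If $j\ge1$, cut by a general element of $H_2$, using (2.2)(b). Since $c\ge2$, the image of $V'$ is the whole divisor of that element on $S$. Keep a component through $W$. After $j$ such steps, $W$ has codimension $t_1-j$, and the closed fiber has codimension at least $c-j$. Now apply (5.2), with $Z_1$ for both subschemes, with $W_0:=W$, and with $W_1,W_2$ empty. The vanishing is proved as in (5.3)(2).

For $j\ge1$, formula (2.2.1) gives
$$e^{i,j,k}(S)=\int(-D_2)^{j-1}(d_1h-D_1)^ih^k[D_2].$$
The class $-D_2$ comes from the blowup of $\operatorname{Spec}A$ along $H_2$, whose closed fiber has dimension $\rho-1$. So (3) holds.

For (2), choose $S$ with closed fiber of codimension $c$. By monotonicity, $e^{i,j,k}(S)\ge d_1^im_j$, where $m_j$ is the nonnegative integer $\int(-D_2)^{j-1}h^{r-j}[D_2]$. Suppose $m_j=0$. Take $j-1$ general elements of $H_2$, viewed as sections of $-D_2$, and $r-j$ general linear forms. They have no common zero on $D_2$, hence none on $B$.

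Let $T$ be the zero set of these $r-1$ elements in $\operatorname{Spec}\prod G_n$. It follows that $T\subseteq V(G_+)\cup V(\mathfrak m)$. The two pieces of $T$ have dimensions at least $\rho-j+1$ and $j-c+1$, both positive, and they meet only at the closed point. But $\prod G_n$ is a complete local domain of dimension $r+1$. In such a ring, the zero set of $r-1$ nonunits stays connected when the closed point is removed, by Grothendieck's theorem [8, XIII, 2.1]. This contradiction proves (2). ∎

**(5.7)** (*Relation to earlier work*). Theorem (7.7) of [11] concerns classes on any Noetherian scheme of finite dimension. We have worked in the setup [11, (8.3)], where these classes have degrees. There, its corollary [11, (7.8)] gives $e^{i,j,k}>0$ for $i+j\ge t_0$ and $j\le r-\dim(Z_2\cap\Sigma)$. For $d_1,d_2\ge1$, the positivity in (5.3)(2) can also be extracted from [11, (5.6), (7.6), (7.8)]; the new content of (5.3) is the size of the multiplicities. Theorem (5.6) gives the exact range of positivity when $d_2=0$.

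For one subscheme, [11, (7.1)] yields the bound $d^{\,i-t}\deg W$, of the same kind as the refined Bézout inequalities [6, Ch. 12]. That bound is good when $\deg W$ is large. In terms of the codimension alone it gives only $d^{\,i-t}$, whereas the true minimum has leading term $\binom it d^{\,i-t}$.

Later positivity criteria were found by Trung [16] for bigraded algebras, by Castillo, Cid-Ruiz, Li, Montaño and Zhang [3] for multidegrees, and by Bihan and Soprunov [1] for differences of mixed volumes. The last paper also gives a lower bound when a facet is missed. Cid-Ruiz [4] extended the multiplicities of [11] to multigraded algebras and any number of subschemes, and related their simultaneous vanishing to integral dependence. The use of connectedness in (5.6) follows [16]. For $c=0$, the computation (5.4) is a case of Li's formula [12] for the multidegrees of linear projections.
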